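\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title[Subadditive symbols and the Leibniz rule]{The triangle inequality does not imply\\ the fractional Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a unimodular function on a torus which has almost all of its energy in the cube of frequencies $[-2,2]^n$, while its square has almost none in a cube as large as we please. It follows that the Kato--Ponce inequality has no dimension free bound for powers of the $\ell^\infty$ norm, and that it fails on the line for subadditive symbols arbitrarily close to $|\xi|^a$.

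For fractional powers of sums of one dimensional symbols, we prove that the Kenig--Ponce--Vega estimate is dimension free exactly when the symbol comes from a Dirichlet form. The Kato--Ponce inequality needs less: it is dimension free for $\ell^q$ norms with $q<3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge0$ be a continuous even function of polynomial growth on $\R^n$, and let $m(D)$ be the corresponding Fourier multiplier. The \emph{fractional Leibniz rule} for $m$ is the inequality
\begin{equation}\label{eq:leib}
 \|m(D)(uv)\|_{L^2}\le L(m)\bigl(\|m(D)u\|_{L^2}\|v\|_{L^\infty}+\|u\|_{L^\infty}\|m(D)v\|_{L^2}\bigr),
 \qquad u,v\in\mathcal S(\R^n),
\end{equation}
where $L(m)\le\infty$ denotes the best constant. For $m=|\xi|^s$ this is the basic case of the Kato--Ponce inequality \cite{KP}; see \cite{GO,Li} for general exponents. It is the reason why $H^s\cap L^\infty$ is an algebra. Only the size of $m$ matters in \eqref{eq:leib}, and testing on two wave packets gives the necessary condition
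\begin{equation}\label{eq:tri}
 m(\xi+\eta)\le L(m)\bigl(m(\xi)+m(\eta)\bigr).
\end{equation}
The familiar heuristic for the Leibniz rule reads this implication backwards: a product has high frequency only if one of the factors does.

A finer statement is the \emph{commutator estimate} of Kenig, Ponce and Vega \cite{KPV}, which we consider in the form
\begin{equation}\label{eq:kpv}
 \|m(D)(uv)-u\,m(D)v-v\,m(D)u\|_{L^1}\le B(m)\,\|m^{1/2}(D)u\|_{L^2}\|m^{1/2}(D)v\|_{L^2},
\end{equation}
again with the best constant. D'Ancona \cite{DA} obtained estimates of this type for $|\xi|^s$, $0<s<2$, by writing the commutator as a Dirichlet form, and suggested applying the method to more general forms. His identity holds whenever $m(\xi)=\int(1-\cos y\cdot\xi)\,d\pi(y)$ with a symmetric L\'evy measure $\pi$:
\begin{equation}\label{eq:form}
 m(D)(uv)-u\,m(D)v-v\,m(D)u=-\int[u(x+y)-u(x)][v(x+y)-v(x)]\,d\pi(y).
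\end{equation}
Such symbols are \emph{negative definite}, that is, $e^{-tm}$ is positive definite for all $t>0$. For them $B(m)\le2$ and $L(m^{1/2})\le1$ in every dimension; the second bound goes back to the theory of Dirichlet spaces \cite{BD}. Dimension free $L^p$ bounds for the associated square functions were proved in \cite{JMP}.

The proofs of \eqref{eq:leib} known to us all use more than \eqref{eq:tri}. They use either a Dirichlet form, or a Littlewood--Paley decomposition which is bounded on $L^\infty$. The same is true of the work on Sobolev algebras on groups and metric spaces \cite{CRT,BCF}. There are counterexamples on fractals \cite{CR}, but they concern Markov generators on $L^p$ with $p>2$ and have no translation invariance.

In this paper we ask how much of this extra structure is really needed. The first theorem shows that the triangle inequality alone is not enough, even for the simplest non Euclidean norm. We write $|\xi|_q$ for the $\ell^q$ norm, and give $\T^n=(\R/2\pi\Z)^n$ its normalized measure.

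\begin{theorem}\label{th:main}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For every $s>0$ there is $M$ with the following property. For all large integers $k$ and all $n\ge\exp(k^M)$ there exists $u\in C^\infty(\T^n)$ with $|u|\equiv1$ and
\begin{equation}\label{eq:main}
 \sum_{|\xi|_\infty>2}|\xi|_\infty^{2s}\,|\widehat u(\xi)|^2\le\frac1k,
 \qquad
 \sum_{|\xi|_\infty<k}|\widehat{u^2}(\xi)|^2\le\frac1k .
\end{equation}
Consequently, on $\R^n$ we have $L(|\xi|_\infty^s)\ge c_s(\log n)^{s/M}$ for large $n$.
\item Let $0<a<1$ and let $\omega:[0,\infty)\to(0,\infty)$ be nondecreasing and unbounded. There is a continuous even function $m$ on $\R$ with
\begin{equation*}
 m(\xi+\eta)\le m(\xi)+m(\eta),\qquad |\xi|^a\le m(\xi)\le\bigl(1+\omega(|\xi|)\bigr)|\xi|^a,
\end{equation*}
such that $L(m^s)=\infty$ for every $s>0$. Moreover, if $as<\frac12$, the space
\begin{equation*}
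 X=\{u\in C_0(\R)\cap L^2(\R):m^s\widehat u\in L^2\}
\end{equation*}
contains a function whose square is not in $X$.
\end{enumerate}
\end{theorem}

The second theorem compares the two estimates. For sums of one dimensional symbols, the Dirichlet form is necessary for \eqref{eq:kpv} but not for \eqref{eq:leib}.

\begin{theorem}\label{th:second}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $\psi\ge0$ be continuous, even and of polynomial growth on $\R$, with $\psi(0)=0$. For $0<\theta<1$ put
\begin{equation*}
 m_n(\xi)=\bigl(\psi(\xi_1)+\dots+\psi(\xi_n)\bigr)^\theta .
\end{equation*}
If $\psi$ is negative definite, then $B(m_n)\le2$ for all $n$. If it is not, there is $c>0$ such that $B(m_n)\ge e^{cn}$ for all large even $n$.
\item Let $0<q<3$, let $\mu$ be a finite positive measure on the unit sphere of $\R^n$, and put $N(\xi)=\int|y\cdot\xi|^q\,d\mu(y)$. Then
\begin{equation*}
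 L(N^{\theta/2})\le C_q,\qquad 0<\theta\le1,
\end{equation*}
with a constant depending only on $q$.
\end{enumerate}
\end{theorem}

Some comments on these statements follow.

\begin{itemize}[leftmargin=*]
\item If the spectrum of $u$ were contained in $[-2,2]^n$, that of $u^2$ would be contained in $[-4,4]^n$. By \eqref{eq:main} this fact has no stable version which is uniform in $n$, although $|u|=1$. Since $s$ in \eqref{eq:main} is arbitrary, allowing any fixed loss of derivatives in \eqref{eq:leib} does not help.

\item The hypothesis on $\omega$ in Theorem~\ref{th:main}(ii) is optimal: if $\omega$ is bounded, then $m\simeq|\xi|^a$ and the classical rule applies. So the rule for $|\xi|^{as}$ can be destroyed by a subadditive perturbation whose ratio to $|\xi|^a$ grows as slowly as we wish. The threshold $\frac12$ cannot be raised either. For $as>\frac12$ every $u\in X$ has $\widehat u\in L^1$, and $X$ is an algebra by Young's inequality.

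\item Take $m=|\xi|_q^s$ with $1\le q<\infty$ and $0<s\le q/2$. The function $|\xi|^q$ on $\R$ is negative definite only for $q\le2$. Hence the commutator estimate is dimension free if and only if $q\le2$. For $2<q<3$ its constant grows exponentially, while the Leibniz rule remains dimension free.

\item The case $2<q<3$ cannot be reduced to a Dirichlet form by passing to an equivalent symbol. The square root of a negative definite symbol is a Hilbertian metric, and $\ell^q$ does not embed coarsely into a Hilbert space for $q>2$ \cite{JR}. Thus no power of $|\xi|_q$ is comparable to a negative definite function uniformly in $n$.

\item We do not characterize all the symbols satisfying \eqref{eq:leib}. In particular, we do not know whether $L(|\xi|_q^s)$ is bounded in $n$ when $3\le q<\infty$ and $0<s<q/2$. Taking $n=\lfloor2^q\rfloor$ in Theorem~\ref{th:main}(i) shows that for fixed $s$ any such bound must tend to infinity with $q$.
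\end{itemize}

The counterexample comes from a missing Taylor coefficient. For small $y$, the unimodular function $U(y)=\sqrt{1-y^2}+iy$ satisfies
\begin{equation}\label{eq:taylor}
 U=1+iy-\tfrac12y^2+O(y^4),\qquad U^2=1+2iy-2y^2-iy^3+O(y^5).
\end{equation}
We cut $U$ off for large $y$ and substitute a Riesz product $w>0$ in $d$ variables, normalized so that the mass of $w^6$ is spread over about $\sqrt d$ dyadic levels on both sides of $w=1$. Quadratic polynomials in $w$ have low frequency, and the remainder in the first expansion is felt only on $O(1)$ levels. The cubic term in the second expansion is felt on $\sqrt d$ levels, and its cutoff creates high frequencies. Hence $U(w)^2$ has much more high frequency energy than $U(w)$. Both amounts are exponentially small, but a tensor power amplifies them, at no cost in $L^\infty$ because $|U|=1$.

The tools are standard: Cram\'er's change of measure, the Berry--Esseen theorem and the tensor power trick. Theorem~\ref{th:second}(ii) combines the truncation theorem of Bourdaud--Meyer \cite{BM} and Oswald \cite{O} with nonlinear interpolation as in Tartar \cite{Ta}. The first half of Theorem~\ref{th:second}(i) is just the argument of \cite{DA}; the converse is the new part.

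\begin{remark}\label{rem:doubling}
The classical de la Vall\'ee Poussin argument shows why a counterexample must involve many dimensions, visible or hidden. Let $m$ be even and subadditive, and suppose that the balls $\Omega_t=\{m\le t\}$ satisfy $0<|\Omega_{2t}|\le\Gamma|\Omega_t|<\infty$ for all $t>0$. The multiplier $V_t$ with symbol $|\Omega_t|^{-1}\one_{\Omega_{2t}}*\one_{\Omega_t}$ has norm at most $\sqrt\Gamma$ on $L^\infty$. Its symbol lies in $[0,1]$, equals $1$ on $\Omega_t$ and vanishes outside $\Omega_{3t}$. From
\begin{equation*}
 uv=V_tu\,V_tv+(u-V_tu)v+V_tu\,(v-V_tv)
\end{equation*}
we get, for $u,v\in L^2\cap L^\infty$,
\begin{equation*}
 \|\one_{m>6t}(D)(uv)\|_{L^2}\le\|\one_{m>t}(D)u\|_{L^2}\|v\|_{L^\infty}+\sqrt\Gamma\,\|u\|_{L^\infty}\|\one_{m>t}(D)v\|_{L^2}.
\end{equation*}
Taking norms in $L^2(t^{2s-1}dt)$ gives $L(m^s)\le6^s\sqrt\Gamma$. By Theorem~\ref{th:main}, the dependence on $\Gamma$ cannot be removed.
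\end{remark}

\section{The proofs}

Until the end of the proof of Proposition~\ref{pr:block}, the letters $c,C$ denote positive absolute constants unless a subscript indicates otherwise.

We start with the factor of the Riesz product. Fix an integer $k\ge8$, put $r=1-\frac1k$, and define on $\T$
\begin{equation*}
 f(x)=|1+re^{ix}|^2,\qquad Z=\int f^6dx,\qquad d\nu=Z^{-1}f^6dx .
\end{equation*}
Then $k^{-2}\le f\le4$, and $Z\ge1$ because $\int f\,dx\ge1$. We also set
\begin{equation*}
 \gamma=\int\log f\,d\nu,\qquad\lambda=\log f-\gamma,\qquad g(x)=\frac{\cos kx}{f(x)^3}.
\end{equation*}

\begin{lemma}\label{lem:one}
We have $|f^{(b)}|\le2k^bf$ for all $b\ge1$, and
\begin{gather}
 \int\lambda^2d\nu\ge c,\qquad\int|\lambda|^3d\nu\le C,\qquad\int|g|\lambda^2d\nu\le C,\qquad\int g^2d\nu\le1,\label{eq:mom}\\
 \int g\,d\nu=0,\qquad\Bigl|\int g\lambda\,d\nu\Bigr|\ge ck^{-7}.\label{eq:cov}
\end{gather}
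\end{lemma}

\begin{proof}
We have $|f'|=2r|\sin x|\le2\sqrt f\le2kf$, and $|f^{(b)}|\le2\le2k^2f$ for $b\ge2$. The upper bounds in \eqref{eq:mom} hold because $f^3(1+|\log f|)^3\le C$ and $Z\ge1$. The variance $\int\lambda^2d\nu$ is a continuous, strictly positive function of $r\in[\frac12,1]$, which gives the lower bound.

Since $f^3$ is a trigonometric polynomial of degree $3<k$, we have $\int g\,d\nu=0$. Therefore $Z\int g\lambda\,d\nu$ is the $k$-th Fourier coefficient of the even function $f^3\log f$. Write
\begin{equation*}
 (1+rz)^3(1+r/z)^3=\sum_{|j|\le3}c_jz^j,\qquad
 \log f(x)=\sum_{j\ne0}(-1)^{j-1}\frac{r^{|j|}}{|j|}e^{ijx}.
\end{equation*}
The coefficient in question equals
\begin{align*}
 \sum_{|j|\le3}c_j(-1)^{k-j-1}\frac{r^{k-j}}{k-j}
 &=(-1)^{k-1}\int_0^r\tau^{k-1}\sum_{|j|\le3}c_j(-1/\tau)^{j}\,d\tau\\
 &=(-1)^k\int_0^r\tau^{k-4}(r-\tau)^3(1-r\tau)^3\,d\tau .
\end{align*}
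The last integrand is nonnegative. On $[1-\frac3k,1-\frac2k]$ it is at least $(1-\frac3k)^kk^{-6}\ge ck^{-6}$. As $Z\le4^6$, this proves \eqref{eq:cov}.
\end{proof}

On $\T^d$ we now consider the functions
\begin{equation*}
 t(x)=\sum_{j=1}^d\lambda(x_j),\qquad
 w(x)=e^{t(x)}=e^{-\gamma d}\prod_{j=1}^df(x_j),\qquad
 G(x)=\frac1{\sqrt d}\sum_{j=1}^dg(x_j).
\end{equation*}
The spectrum of $w$ lies in $\{|\xi|_\infty\le1\}$. Let $\PP=\nu^{\otimes d}$, with expectation $\E$. Then
\begin{equation}\label{eq:tilt}
 w^6\,dx=A\,d\PP,\qquad A=(Ze^{-6\gamma})^d,\qquad 4^{-6d}\le A\le1 .
\end{equation}
Here the lower bound follows from $Z\ge1$ and $\gamma\le\log4$. The upper bound is Jensen's inequality $e^{-6\gamma}\le\int f^{-6}d\nu=Z^{-1}$.

Under $\PP$, both $t$ and $G$ are sums of independent centered variables, and $\E G^2\le1$. We need two facts about them.

\begin{lemma}\label{lem:clt}
For $d\ge C$ we have
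\begin{equation*}
 \E\,e^{-2|t|}\le Cd^{-1/2},\qquad
 \bigl|\E[\one_{t<0}\,G]\bigr|\ge ck^{-7}-Cd^{-1/10}.
\end{equation*}
\end{lemma}

The proof is a routine application of the Berry--Esseen theorem and is given in the Appendix. The main step of the construction is the following.

\begin{proposition}\label{pr:block}
Let $k\ge8$ and $d\ge Ck^{70}$. There is $v\in C^\infty(\T^d)$ with $|v|\equiv1$ such that, for every $s>0$,
\begin{align}
 \sum_{|\xi|_\infty>2}|\xi|_\infty^{2s}\,|\widehat v(\xi)|^2&\le C_s\,A\,k^{2s}d^{-1/4},\label{eq:up}\\
 \sum_{|\xi|_\infty=k}|\widehat{v^2}(\xi)|^2&\ge c\,A\,k^{-14}.\label{eq:down}
\end{align}
\end{proposition}

\begin{proof}
Fix a smooth real function $\Theta$ on $[0,\infty)$ which equals $\arcsin y$ for $y\le\frac12$ and is constant for $y\ge1$. Put $U=e^{i\Theta}$ and $v=U(w)$. Let
\begin{equation*}
 P(y)=1+iy-\tfrac12y^2,\qquad Q(y)=1+2iy-2y^2,\qquad R=U-P,\qquad \varepsilon(y)=\min\{y^4,y^2\}.
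\end{equation*}
On $[0,\frac12]$ the function $U$ is analytic and satisfies \eqref{eq:taylor}, while on $[1,\infty)$ it is constant. Hence for all $y>0$ and $j\ge0$,
\begin{equation}\label{eq:rem}
 |y^jR^{(j)}(y)|\le C_j\,\varepsilon(y),\qquad
 |U(y)^2-Q(y)+iy^3\one_{y<1}|\le C\varepsilon(y).
\end{equation}
Since $\varepsilon(w)^2=w^6e^{-2|t|}$, formula \eqref{eq:tilt} and Lemma~\ref{lem:clt} give
\begin{equation}\label{eq:eps}
 \|\varepsilon(w)\|_{L^2}^2=A\,\E\,e^{-2|t|}\le CAd^{-1/2}.
\end{equation}

\emph{Proof of \eqref{eq:up}.} The spectrum of $P(w)$ lies in $\{|\xi|_\infty\le2\}$. Outside this cube, $v$ and $R(w)$ have the same Fourier coefficients. By Lemma~\ref{lem:one}, $|\partial_j^bw|\le2k^bw$. The chain rule and \eqref{eq:rem} then give, for every integer $S\ge0$,
\begin{equation*}
 |\partial_j^S[R(w)]|\le C_Sk^S\varepsilon(w).
\end{equation*}
Using $|\xi|_\infty^{2S}\le\sum_j\xi_j^{2S}$ and \eqref{eq:eps}, we obtain
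\begin{equation*}
 \sum_\xi|\widehat{R(w)}(\xi)|^2\le CAd^{-1/2},\qquad
 \sum_\xi|\xi|_\infty^{2S}|\widehat{R(w)}(\xi)|^2\le C_S\,d\,k^{2S}Ad^{-1/2}.
\end{equation*}
Take $S=\lceil4s\rceil$. By H\"older's inequality, the left side of \eqref{eq:up} is at most $C_sk^{2s}d^{s/S}Ad^{-1/2}$, and $s/S\le\frac14$.

\emph{Proof of \eqref{eq:down}.} We test $v^2$ against the real function
\begin{equation*}
 h=w^3G=\frac{e^{-3\gamma d}}{\sqrt d}\sum_{j=1}^d\cos(kx_j)\prod_{l\ne j}f(x_l)^3 .
\end{equation*}
Every frequency of $h$ satisfies $|\xi|_\infty=k$. In particular $\int Q(w)h\,dx=0$. Moreover $\|h\|_{L^2}^2=A\,\E G^2\le A$. From \eqref{eq:rem}, \eqref{eq:eps} and \eqref{eq:tilt},
\begin{equation*}
 \int v^2h\,dx=-i\int_{\{w<1\}}w^6G\,dx+O\bigl(\|\varepsilon(w)\|_{L^2}\|h\|_{L^2}\bigr)
 =-iA\,\E[\one_{t<0}G]+O(Ad^{-1/4}).
\end{equation*}
If $d\ge Ck^{70}$ with $C$ large, Lemma~\ref{lem:clt} gives $|\int v^2h\,dx|\ge cAk^{-7}$. The left side of \eqref{eq:down} is at least $|\int v^2h\,dx|^2/\|h\|_{L^2}^2$, and the claim follows.
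\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(i)}]
Fix an integer $M\ge72+8s$. For large $k$, apply Proposition~\ref{pr:block} with $d=k^{M-1}$ and put
\begin{equation*}
 J=\lceil k^{15}/A\rceil\le2k^{15}/A,\qquad
 u(x^1,\dots,x^J)=v(x^1)\cdots v(x^J),\quad x^l\in\T^d .
\end{equation*}
By \eqref{eq:tilt}, the number of variables is $dJ\le2k^{M+14}4^{6d}\le\exp(k^M)$ for large $k$. We regard $u$ as a function on $\T^n$ which does not depend on the remaining variables.

Since $|v|=1$, both $|\widehat v|^2$ and $|\widehat{v^2}|^2$ are probability distributions on $\Z^d$. Their $J$-fold products are $|\widehat u|^2$ and $|\widehat{u^2}|^2$. For $\xi=(\xi^1,\dots,\xi^J)$ we have $|\xi|_\infty=\max_l|\xi^l|_\infty$. Bounding the maximum by a sum and using \eqref{eq:up}, we get
\begin{equation*}
 \sum_{|\xi|_\infty>2}|\xi|_\infty^{2s}|\widehat u(\xi)|^2\le J\,C_sAk^{2s}d^{-1/4}\le2C_sk^{-2}.
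\end{equation*}
On the other hand, by independence and \eqref{eq:down},
\begin{equation*}
 \sum_{|\xi|_\infty<k}|\widehat{u^2}(\xi)|^2\le(1-cAk^{-14})^J\le e^{-ck}.
\end{equation*}
This proves \eqref{eq:main} for large $k$.

To pass to $\R^n$, let $m=|\xi|_\infty^s$. For $F\in C^\infty(\T^n)$ and $\phi\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:transfer}
 \lim_{\delta\to0}\delta^n\|m(D)(\phi(\delta\,\cdot)F)\|_{L^2(\R^n)}^2=\|\phi\|_{L^2}^2\sum_\xi m(\xi)^2|\widehat F(\xi)|^2 .
\end{equation}
Indeed, the wave packets $\delta^{n/2}\phi(\delta x)e^{i\xi\cdot x}$, $\xi\in\Z^n$, are asymptotically orthogonal. The operator $m(D)$ multiplies each of them by $m(\xi)$, up to an $L^2$ error which tends to zero and is $O((1+|\xi|)^s)$; and $\widehat F$ decays rapidly.

Choose $0\le\phi\le1$ with $\|\phi^2\|_{L^2}\ge\frac12\|\phi\|_{L^2}>0$, and apply \eqref{eq:leib} with both factors equal to $\phi(\delta\,\cdot)u$. By \eqref{eq:transfer} and \eqref{eq:main},
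\begin{equation*}
 \tfrac12k^s(1-\tfrac1k)^{1/2}\le2L(m)(4^s+1)^{1/2}.
\end{equation*}
It remains to take $k=\lfloor(\log n)^{1/M}\rfloor$.
\end{proof}

\begin{remark}
Let $m\ge0$ be any symbol on $\Z^n$ comparable to $|\xi|_\infty^s$, and let $u$ be as in \eqref{eq:main}. Since $|u^2|=1$, we have
\begin{equation*}
 \|m(D)u^2\|_{L^1}\ge\langle m(D)u^2,u^2\rangle\gtrsim k^s,\qquad\text{while}\qquad\|m(D)u\|_{L^2}\lesssim1 .
\end{equation*}
So on $\T^n$ the same function rules out dimension free Leibniz rules with any $L^p$ norm, $p\ge1$, on the left of \eqref{eq:leib}. It also rules out a dimension free commutator estimate for every such $m$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(ii)}]
We place a sequence of these examples at widely separated scales on the line.

\emph{The blocks.} For each integer $i\ge1$, apply part (i) with $s=i$ and some large $k\ge i$, and take a sufficiently long partial Fourier sum of $u$. This gives a trigonometric polynomial $p_i$ on some $\T^{n_i}$ with
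\begin{equation}\label{eq:pi}
 \|p_i\|_{L^\infty}\le2,\qquad
 \sum_{|\xi|_\infty>2}|\xi|_\infty^{2i}|\widehat{p_i}(\xi)|^2\le1,\qquad
 \sum_{|\xi|_\infty\ge i}|\widehat{p_i^2}(\xi)|^2\ge\tfrac12 .
\end{equation}
Choose an integer $b_i\ge2$ such that the spectra of $p_i$ and $p_i^2$ lie in $Q_i=\{\xi\in\Z^{n_i}:|\xi|_\infty<b_i/2\}$. Put $\beta_i=(1,b_i,\dots,b_i^{n_i-1})$ and $R_i=b_i^{n_i}$. On $Q_i$ the map $\xi\mapsto\beta_i\cdot\xi$ is injective and bounded by $R_i/2$. For $\tau\in\R$ define
\begin{equation*}
 \rho_i(\tau)=\min\Bigl\{b_i,\ \min_{\xi\in\Z^{n_i}}\bigl(|\xi|_\infty+|\tau-\beta_i\cdot\xi|\bigr)\Bigr\}.
\end{equation*}
This function is even and subadditive, and $\rho_i(\tau)\le\min\{b_i,|\tau|\}$. Hence it is $1$-Lipschitz. We claim that
\begin{equation}\label{eq:rho}
 \rho_i(\beta_i\cdot\xi)=|\xi|_\infty\qquad\text{for }\xi\in Q_i .
\end{equation}
The inequality $\le$ is clear. Suppose that $|\xi'|_\infty+|\beta_i\cdot(\xi-\xi')|<|\xi|_\infty$ for some $\xi'$. Adding the integer $\beta_i\cdot(\xi-\xi')$ to the first coordinate of $\xi'$ produces $\xi''$ with $|\xi''|_\infty<|\xi|_\infty$ and $\beta_i\cdot\xi''=\beta_i\cdot\xi$. This contradicts injectivity on $Q_i$.

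\emph{The symbol.} Define recursively $\kappa_i=R_i^a\bigl(2+\sum_{j<i}\kappa_jb_j\bigr)$. For a scale $\Lambda_i$ to be chosen, put
\begin{equation*}
 H_i=\kappa_i\Lambda_i^a,\qquad m_i(\tau)=H_i\,\rho_i(\tau/\Lambda_i).
\end{equation*}
The bound $\rho_i(y)\le\min\{b_i,|y|\}$ gives
\begin{equation}\label{eq:mi}
 m_i(\tau)\le\kappa_i|\tau|^a\min\bigl\{(|\tau|/\Lambda_i)^{1-a},\,b_i\bigr\}.
\end{equation}
We choose the $\Lambda_i\ge\kappa_i^{\,i}$ one after another, so large that
\begin{align}
 m_i(\tau)&\le2^{-i}\omega(|\tau|)\,|\tau|^a&&\text{for all }\tau,\label{eq:c1}\\
 m_i(\tau)&\le2^{-i}|\tau|^a&&\text{for }|\tau|\le\max_{j<i}R_j\Lambda_j .\label{eq:c2}
\end{align}
For \eqref{eq:c2}, use the first bound in \eqref{eq:mi}. For \eqref{eq:c1}, use the first bound and $\omega(0)>0$ when $|\tau|\le\sqrt{\Lambda_i}$, and use the second bound and $\omega\to\infty$ otherwise. Now set
\begin{equation*}
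 m(\tau)=|\tau|^a+\sum_{i\ge1}m_i(\tau).
\end{equation*}
By \eqref{eq:c1} the series converges locally uniformly. Thus $m$ is continuous, even and subadditive, and lies between the required bounds.

For $|\tau|\le R_i\Lambda_i$, \eqref{eq:mi} and \eqref{eq:c2} give
\begin{equation*}
 0\le m(\tau)-m_i(\tau)\le\Bigl(2+\sum_{j<i}\kappa_jb_j\Bigr)|\tau|^a\le H_i .
\end{equation*}
Together with \eqref{eq:rho}, this yields for $\xi\in Q_i$ and $|\tau|\le\Lambda_i/2$
\begin{equation}\label{eq:size}
 (|\xi|_\infty-\tfrac12)H_i\le m(\Lambda_i\beta_i\cdot\xi+\tau)\le(|\xi|_\infty+\tfrac32)H_i .
\end{equation}

\emph{The test functions.} Fix a nonzero $\phi\in\mathcal S(\R)$ with $|\phi|\le1$ and $\widehat\phi$ supported in $[-\frac14,\frac14]$. For $\ell\ge1/\Lambda_i$ let
\begin{equation*}
 u_i(x)=\phi(x/\ell)\,p_i(\Lambda_ix\beta_i).
\end{equation*}
Each of $\widehat{u_i}$ and $\widehat{u_i^2}$ is a sum of bumps supported in the nonoverlapping intervals $|\tau-\Lambda_i\beta_i\cdot\xi|\le\Lambda_i/2$, $\xi\in Q_i$. For $i\ge s$, \eqref{eq:pi} and \eqref{eq:size} therefore give
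\begin{gather*}
 \|u_i\|_{L^\infty}\le2,\qquad\|u_i\|_{L^2}^2\lesssim\ell,\qquad\|m^s(D)u_i\|_{L^2}^2\lesssim\ell H_i^{2s},\\
 \|m^s(D)u_i^2\|_{L^2}^2\gtrsim(i-\tfrac12)^{2s}\,\ell H_i^{2s},
\end{gather*}
with constants depending only on $s$ and $\phi$. Taking $\ell=1$ and letting $i\to\infty$, we see that $L(m^s)=\infty$.

If $as<\frac12$, take instead $\ell=H_i^{-2s}\le1$. This is allowed for large $i$, because $\ell\Lambda_i\ge\Lambda_i^{1-2as-2s/i}\ge1$. The space $X$ is complete for the norm $\|u\|_{L^\infty}+\|u\|_{L^2}+\|m^s(D)u\|_{L^2}$. The sequence $u_i$ is bounded in $X$, and $u_i^2$ is not. If $X$ were closed under squaring, it would be closed under products by polarization. Multiplication would then be a bounded bilinear map on $X$, by the closed graph theorem and the uniform boundedness principle. This is a contradiction.
\end{proof}

For the second theorem we use standard facts on negative definite functions, for which see \cite{BF}.

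\begin{proof}[Proof of Theorem~\ref{th:second}\textup{(i)}]
Suppose first that $\psi$ is negative definite. Then so is $m_n$, and $m_n=O(|\xi|^{2\theta})$ at infinity. Its L\'evy--Khintchine representation therefore has no quadratic part, and \eqref{eq:form} holds. Since
\begin{equation*}
 \iint|u(x+y)-u(x)|^2\,d\pi(y)\,dx=2\|m_n^{1/2}(D)u\|_{L^2}^2,
\end{equation*}
the Cauchy--Schwarz inequality gives $B(m_n)\le2$.

Suppose now that $e^{-t_0\psi}$ is not positive definite for some $t_0>0$. Constants below do not depend on $n$. Pointwise limits preserve positive definiteness, so there is a narrow Gaussian probability density $\varphi$ for which $e^{-t_0\psi}\widehat\varphi$ is not positive definite. Then the real continuous function $e^{-t_0\psi(D)}\varphi$ takes negative values. If it is integrable, its integral is $1$. In either case its $L^1$ norm exceeds $1$. We can thus find a real $h\in C_c^\infty(\R)$ with $|h|\le1$ such that
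\begin{equation*}
 F(t)=\int h\,e^{-t\psi(D)}\varphi\,dx
\end{equation*}
satisfies $F(t_0)>1$. The function $F$ is real and Lipschitz on $[0,\infty)$, and $|F(0)|\le1$.

Let $u=(\sqrt\varphi)^{\otimes n}$, so that $\|u\|_{L^2}=1$. From the formula $z^\theta=c_\theta\int_0^\infty(1-e^{-tz})\,t^{-1-\theta}dt$ we get
\begin{equation*}
 -\int h^{\otimes n}\,m_n(D)(u^2)\,dx=c_\theta\int_0^\infty\bigl(F(t)^n-F(0)^n\bigr)\frac{dt}{t^{1+\theta}} .
\end{equation*}
For even $n$ the function $y^n$ is nonnegative and convex, whence $F(t)^n-F(0)^n\ge-\min\{1,Cnt\}$. On a fixed interval around $t_0$ we have $F\ge1+c$. It follows that
\begin{equation*}
 \|m_n(D)(u^2)\|_{L^1}\ge c(1+c)^n-Cn^\theta .
\end{equation*}
On the other hand, Jensen's inequality gives
\begin{equation*}
 \|m_n(D)u\|_{L^2}\le\Bigl\|\sum_j\psi(D_j)u\Bigr\|_{L^2}^\theta\le Cn^\theta .
\end{equation*}
This quantity bounds both $\|u\,m_n(D)u\|_{L^1}$ and $\|m_n^{1/2}(D)u\|_{L^2}^2$. Taking $v=u$ in \eqref{eq:kpv}, we conclude that $B(m_n)$ grows exponentially.
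\end{proof}

For the last proof we need to truncate functions of one variable. Write $T_\alpha y=\max\{-\alpha,\min\{y,\alpha\}\}$.

\begin{lemma}\label{lem:trunc}
For $0<\sigma<\frac32$, $\alpha>0$ and real $g\in H^\sigma(\R)$,
\begin{equation*}
 \||D|^\sigma T_\alpha g\|_{L^2}\le C_\sigma\||D|^\sigma g\|_{L^2}.
\end{equation*}
\end{lemma}

\begin{proof}
For $\sigma\le1$ the inequality holds with constant $1$, since $T_\alpha$ is a contraction. For $1<\sigma<\frac32$, the theorem of Bourdaud--Meyer \cite{BM} and Oswald \cite{O} states that $\|\,|g|\,\|_{H^\sigma}\le C_\sigma\|g\|_{H^\sigma}$ for all real $g\in H^\sigma(\R)$. By dilation, the same bound holds for the seminorm $\||D|^\sigma\cdot\|_{L^2}$.

Take $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1=\chi(0)$, and put $\chi_R=\chi(\cdot/R)$. As $R\to\infty$, the functions $\frac12(|g+\alpha\chi_R|-|g-\alpha\chi_R|)$ converge to $T_\alpha g$ in $L^2$, while $\||D|^\sigma\chi_R\|_{L^2}=CR^{1/2-\sigma}\to0$. The claim follows by lower semicontinuity.
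\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:second}\textup{(ii)}]
Let $\sigma=q/2$ and $\mathcal E(u)=\|N^{1/2}(D)u\|_{L^2}^2$. By Plancherel's and Fubini's theorems,
\begin{equation*}
 \mathcal E(u)=\int\!\int_{y^\perp}\bigl\||D_\tau|^\sigma u(x+\tau y)\bigr\|_{L^2_\tau}^2\,dx\,d\mu(y).
\end{equation*}
On each line we apply Lemma~\ref{lem:trunc} and the one dimensional Leibniz rule, which holds for bounded $H^\sigma$ functions by Remark~\ref{rem:doubling}. Integrating, we get for real functions
\begin{equation}\label{eq:lines}
 \mathcal E(T_\alpha w)\le C_q\mathcal E(w),\qquad
 \mathcal E(w_1w_2)\le C_q\bigl(\|w_2\|_{L^\infty}^2\mathcal E(w_1)+\|w_1\|_{L^\infty}^2\mathcal E(w_2)\bigr).
\end{equation}
As $N$ is even, it suffices to prove \eqref{eq:leib} for real $u,v$. The case $\theta=1$ is contained in \eqref{eq:lines}. For $\theta<1$ and $t>0$, put
\begin{equation*}
 K(t,u)=\inf_{w\in L^2}\bigl(\|u-w\|_{L^2}^2+t\,\mathcal E(w)\bigr)=\Bigl\|\Bigl(\frac{tN}{1+tN}\Bigr)^{1/2}(D)u\Bigr\|_{L^2}^2 .
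\end{equation*}
The infimum is attained at $w=(1+tN(D))^{-1}u$, which is real. Let $\alpha=\|u\|_{L^\infty}$ and $\beta=\|v\|_{L^\infty}$. Let $w_1$ and $w_2$ be the minimizers for $u$ and $v$, truncated by $T_\alpha$ and $T_\beta$ respectively. Truncation does not increase the distance to $u$ or $v$, so by \eqref{eq:lines}
\begin{equation*}
 \|u-w_1\|_{L^2}^2+t\,\mathcal E(w_1)\le C_qK(t,u),\qquad
 \|v-w_2\|_{L^2}^2+t\,\mathcal E(w_2)\le C_qK(t,v).
\end{equation*}
We have $|uv-w_1w_2|\le\beta|u-w_1|+\alpha|v-w_2|$. Using $w_1w_2$ as a competitor for $uv$, and \eqref{eq:lines} again, we obtain
\begin{equation*}
 K(t,uv)\le C_q\bigl(\beta^2K(t,u)+\alpha^2K(t,v)\bigr).
\end{equation*}
Finally, $\int_0^\infty K(t,u)\,t^{-1-\theta}dt=c'_\theta\|N^{\theta/2}(D)u\|_{L^2}^2$. Integrating the last inequality in $t$ and dividing by $c'_\theta$ gives the result.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:clt}}

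All constants here are absolute. Put
\begin{equation*}
 Y=\frac{t}{\sqrt d},\qquad Y'=\frac1{\sqrt d}\sum_{j=2}^d\lambda(x_j).
\end{equation*}
By \eqref{eq:mom}, the variances of $Y$ and $Y'$ lie between two positive constants, and the summands have bounded third moments. The Berry--Esseen theorem \cite[XVI.5]{Fe} says that the distribution function of each of them differs by at most $Cd^{-1/2}$ from that of the centered Gaussian with the same variance. Hence, for every interval $I$,
\begin{equation}\label{eq:be}
 \PP(Y\in I)\le C\bigl(|I|+d^{-1/2}\bigr),\qquad
 \PP(Y'\in I)\ge c|I|-Cd^{-1/2}\quad\text{if }I\subset[0,1].
\end{equation}
The first bound gives $\PP(j\le|t|\le j+1)\le Cd^{-1/2}$ for all $j\ge0$. Multiplying by $e^{-2j}$ and summing, we obtain $\E\,e^{-2|t|}\le Cd^{-1/2}$.

For the second estimate let $\eta=d^{-1/5}$. Choose a smooth nondecreasing function $\Phi$ which equals $0$ on $(-\infty,0]$ and $1$ on $[\eta,\infty)$, and satisfies
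\begin{equation*}
 \Phi'\ge c\eta^{-1}\ \text{ on }[\eta/3,2\eta/3],\qquad|\Phi''|\le C\eta^{-2}.
\end{equation*}
Since $\E G=0$, we have $\E[\one_{t<0}G]=-\E[\one_{Y\ge0}G]$. By the Cauchy--Schwarz inequality, $\E G^2\le1$ and \eqref{eq:be},
\begin{equation*}
 \bigl|\E[(\one_{Y\ge0}-\Phi(Y))G]\bigr|\le\PP(0\le Y\le\eta)^{1/2}\le Cd^{-1/10}.
\end{equation*}
By symmetry in the variables,
\begin{equation*}
 \E[\Phi(Y)G]=\sqrt d\;\E\Bigl[g(x_1)\,\Phi\Bigl(Y'+\frac{\lambda(x_1)}{\sqrt d}\Bigr)\Bigr].
\end{equation*}
We expand $\Phi$ around $Y'$, which is independent of $x_1$. The term of order zero vanishes because $\int g\,d\nu=0$. The remainder is controlled by $\int|g|\lambda^2d\nu\le C$. Thus
\begin{equation*}
 \E[\Phi(Y)G]=\E\,\Phi'(Y')\int g\lambda\,d\nu+O(\eta^{-2}d^{-1/2}),\qquad\eta^{-2}d^{-1/2}=d^{-1/10}.
\end{equation*}
By \eqref{eq:be}, $\E\,\Phi'(Y')\ge c\eta^{-1}(c\eta-Cd^{-1/2})$, which is bounded below by a positive constant when $d\ge C$. Combining these estimates with \eqref{eq:cov}, we get
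\begin{equation*}
 \bigl|\E[\one_{t<0}G]\bigr|\ge ck^{-7}-Cd^{-1/10},
\end{equation*}
as claimed. \qed

\end{document}
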